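\documentclass[aps,prd,onecolumn,eqsecnum,amsmath,amssymb]{revtex4}
\newcommand{\uD}{\underline{D}}
\newcommand{\jx}{\langle x\rangle}
\begin{document}

\title{Nonlinear stability of kink-unstable self-similar universes with scalar fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Expanding self-similar solutions with scalar fields amplify weak discontinuities (kinks) on their similarity horizon if a parameter $\alpha$, the power index of the scale factor in the Friedmann case, is below $1/2$. We determine the outcome of this instability in spherical symmetry. We prove nonlinear asymptotic stability for every expanding self-similar solution with massless scalar fields, a regular centre and $0<\alpha<1$, and for every decelerating power-law flat Friedmann universe with independent exponential potentials. Small perturbations which fall off as $r^{-\gamma}$, with $\gamma$ below a positive threshold, decay at the sharp rate $(u+r)^{-\gamma}$. A front of order $\nu>1$ on the horizon has the exact growth exponent $\nu(1-\alpha)-1$. Nevertheless, a perturbation which is small in its first derivatives produces no shock, however large its kink, and its curvature converges to that of the background.
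\end{abstract}

\maketitle

\section{Introduction}

Cosmological data are interpreted by expanding about the Friedmann-Robertson-Walker (FRW) universe, which presupposes that this model withstands small inhomogeneities. The flat power-law models are self-similar. Their stability is therefore also a test of the similarity hypothesis, according to which spherically symmetric solutions tend to a self-similar form~\cite{cc}.

One threat to such solutions is kink instability, the growth of a weak discontinuity at a sonic point or similarity horizon. It was discovered by Ori and Piran for an isothermal gas~\cite{op}, and extended to relativistic fluids and a massless scalar field in~\cite{harada,hm}. Maeda and Harada~\cite{mh} treated several scalar fields with exponential potentials. They showed that a jump in the second derivative of the fields grows as $t^{1-2\alpha}$ in the flat FRW universe with scale factor $t^\alpha$, and gave the analogous law for general self-similar solutions. They suggested that for $\alpha<1/2$ this may lead to shocks and structure formation. Their criterion follows one derivative on one null surface, so it decides neither this question nor whether the solutions with $\alpha>1/2$ are stable. The role of the region behind the front was raised, for the isothermal gas, in~\cite{ww}.

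Nonlinear results are available in neighbouring problems. Small spherical scalar fields disperse in flat space~\cite{chr86}, and global existence extends to certain data of infinite mass~\cite{loy}. Power-law FRW solutions are future stable without symmetry for $\alpha>1$~\cite{ringstrom}, and on the torus for $2/3<\alpha<1$~\cite{bernhardt}. On $\mathbb R^3$, spherical stability is known for massless Vlasov matter~\cite{taylor}, and decay is known for linear waves~\cite{hagh}. The collapsing self-similar solutions of Christodoulou~\cite{chr94} are stable in a H\"older class when $\alpha\ll1$~\cite{zheng,sz}. None of these results covers an expanding scalar-field solution with $\alpha<1/2$.

In this paper we derive a criterion for the nonlinear stability of expanding self-similar solutions (Theorem 1). We verify it for the whole massless family $0<\alpha<1$, whose general member is inhomogeneous and not known in closed form, and for all decelerating power-law FRW solutions of~\cite{mh} (Theorem 2). We then follow kinks to infinite time (Theorem 3). The key step is a master equation for spherical perturbations of a time-dependent background, for which the shift symmetry of a massless field supplies a positive solution. All spacetimes are spherically symmetric, the speed of light and Newton's constant are unity, and $C$ denotes constants independent of the perturbation.

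\section{Stability criterion for expanding self-similar solutions}

\subsection{Self-similar solutions with and without exponential potentials}

Let $\phi\in\mathbb R^n$ be $\sqrt{4\pi}$ times the fields of~\cite{mh}. The field equations are
\begin{equation}
R_{ab}=2\nabla_a\phi\cdot\nabla_b\phi+2Vg_{ab},\qquad \Box\phi=V',\qquad
V=\sum_{i=1}^nV_ie^{-\sqrt2\lambda_i\phi_i},\quad V_i\ge0,
\end{equation}
where $V'$ and $V''$ denote the gradient and the Hessian. We fix $k\in\mathbb R^n$ with $k_i=\sqrt2/\lambda_i$ whenever $V_i>0$, and put $\alpha=|k|^2$. Then
\begin{equation}
V(\phi+k\tau)=e^{-2\tau}V(\phi).\label{scale}
\end{equation}
In the notation of~\cite{mh}, $\alpha=4\pi\sum_i\kappa_i^2$.

We use outgoing Bondi coordinates, with $u$ the proper time at the centre:
\begin{equation}
ds^2=-g\bar g\,du^2-2g\,du\,dr+r^2d\Omega^2 .
\end{equation}
Following~\cite{chr86}, the unknown is $h=\partial_r(r\phi)$, so that $\phi$ is the mean $\bar h$ of $h$ over $[0,r]$. With $A=h-\bar h=r\phi_r$ and $w=r^2V$, the equations are
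\begin{gather}
g=\exp\int_0^r|A|^2\frac{dr}{r},\qquad \bar g=\frac1r\int_0^rg(1-2w)\,dr,\\
h_u-\tfrac12\bar g\,h_r=\tfrac12\bar g_rA-\tfrac12rgV'.\label{heq}
\end{gather}
We also need their first-order form. Define
\[
D=r\partial_r,\quad \uD=-\frac{2r}{g}\left(\partial_u-\tfrac12\bar g\,\partial_r\right),\quad
B=\uD\phi,\quad F=\frac{\bar g}{g},\quad Q=1-2w-F .
\]
The Misner-Sharp mass is $r(1-F)/2$, and $[D,\uD]=(1-|A|^2)\uD+(Q-F)D$. Then
\begin{align}
D\ln g&=|A|^2, & DF&=Q-F|A|^2,\label{DF}\\
\uD A&=r^2V'-B-QA, & DB&=r^2V'-FA-|A|^2B,\label{DB}\\
\uD F&=FQ-|B|^2. &&\label{uDF}
\end{align}
Equation~(\ref{uDF}) is the remaining radial Einstein equation. By (\ref{DF}) and (\ref{DB}), the difference $\mathcal C$ of its two sides obeys $D(g^2\mathcal C)=0$. It therefore holds if the centre is regular, and so does its linearization. The angular equation follows from the Bianchi identity.

Put $T=\ln u$, $x=r/u$ and $h=kT+\eta(T,x)$. Then (\ref{heq}) becomes
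\begin{equation}
\eta_T-c\,\eta_x=G-k,\qquad c=x+\tfrac12\bar g,\qquad G=\tfrac12\bar g_xA-\tfrac12xgV'(\bar\eta).\label{sim}
\end{equation}
Expanding self-similar solutions are the stationary solutions $\eta_0(x)$, and a subscript $0$ refers to them. We call $\eta_0$ \emph{admissible} if $0<\alpha<1$, if it is smooth with $c_0>0$ on $[0,\infty)$, and if for some constant $\phi_*$
\begin{equation}
D^j(\bar\eta_0-k\ln x-\phi_*)=O(x^{\alpha-1})\qquad(x\to\infty,\ \ 0\le j\le3).\label{adm}
\end{equation}
Let $y=\frac12\int_0^xdx/c_0$, so that $2y=\ln x+{\rm const}+O(x^{\alpha-1})$. The quantity $ue^{2y}$ is constant on ingoing null rays. Hence, as $u\to0$ along such a ray, $r$ tends to a finite limit $v>0$. These limit points form the similarity horizon $\mathcal H$, on which $\phi=k\ln v+\phi_*$ and $A=k$.

We consider two admissible families.

(M) \emph{Massless solutions.} For $V=0$ and each $k$ with $0<\alpha<1$ there is one solution with a regular centre, up to a constant in $\phi$. These are the time reverses of the interior solutions of~\cite{chr94,brady}. The properties we need are proved in Appendix~\ref{massless}.

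(F) \emph{Power-law flat FRW solutions.} Here the scale factor is $t^\alpha$ and $\phi=k\ln t+{\rm const}$. Either $V=0$ and $\alpha=1/3$, or $1/3<\alpha=2\sum_i\lambda_i^{-2}<1$~\cite{mh}. With $\vartheta=t/u\ge1$,
\[
x=\frac{\vartheta-\vartheta^\alpha}{1-\alpha},\qquad \bar\eta_0=k\ln\vartheta+{\rm const},\qquad F=1-\frac{\alpha^2r^2}{t^2},
\]
which gives (\ref{adm}). The homothetic vector has squared norm $-2gc_0u^2$ and is timelike inside the particle horizon $\mathcal H$, so $c_0>0$.

In both families $\phi$ moves along a line parallel to $k$, and $V'$ is parallel to $k$. If $\varphi$ is the coordinate along this line, then
\begin{equation}
\Delta\equiv\frac{2r\varphi_u}{g}\asymp\frac{x}{1+x}.\label{Delta}
\end{equation}
For (F) one has $\Delta=2\sqrt\alpha\,r/t$.

\subsection{Nonlinear perturbations inside the similarity horizon}
\label{nonlinear}

Let the background be admissible and put $f=\eta-\eta_0$. With $\jx=1+x$, define
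\[
|f|_\gamma=\sup_{x\ge0}\jx^\gamma|f|,\qquad \|f\|_\gamma=|f|_\gamma+|f_x|_{1+\gamma}.
\]
We consider full-order perturbations which satisfy the following conditions on the cone $u=1$:\\
(1) $f$ is Lipschitz continuous, so that ingoing kinks are allowed.\\
(2) $\epsilon=\|f\|_\gamma$ is small for some $0<\gamma<1-\alpha$.

The perturbation obeys
\begin{equation}
f_T-cf_x=N[f],\qquad N[f]=\tfrac12(\bar g-\bar g_0)\eta_0'+G-G_0 .\label{feq}
\end{equation}
Let $K$ be the linearization of $N$ at $f=0$. Appendix~\ref{estimates} shows that for $\|f\|_\gamma\le1$,
\begin{gather}
|c-c_0|_{-\alpha}+|N|_{1-\alpha}+\left|N_x-\tfrac12\bar g_xf_x\right|_{2-\alpha}\le C|f|_\gamma,\label{E1}\\
|N-Kf|_{1-\alpha}\le C\|f\|_\gamma^2,\qquad |\bar g_x|_{1-\alpha}\le C.\label{E2}
\end{gather}
The three quantities in (\ref{E1}) are also Lipschitz functions of $f$ with respect to $|\cdot|_\gamma$.

For small $f$ we have $c\asymp\jx$ and $c=\jx+O(\jx^\alpha)$. The characteristics $dx/dT=-c$ move inwards, so no boundary condition is needed, and $\int\jx^{-\delta}dT\le C_\delta$ along them for each $\delta>0$. Suppose that $p_T-cp_x=[j+O(\jx^{\alpha-1})]p+q$ with $j=0$ or $1$. Along a characteristic, $\tilde p=e^{\gamma T}\jx^{j+\gamma}p$ then satisfies $d\tilde p/dT=O(\jx^{\alpha-1})\tilde p+e^{\gamma T}\jx^{j+\gamma}q$. Since $\gamma<1-\alpha$, this gives
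\begin{equation}
e^{\gamma T}|p(T)|_{j+\gamma}\le C|p(0)|_{j+\gamma}+C\sup_{T'\le T}e^{\gamma T'}|q(T')|_{j+1-\alpha}.\label{transport}
\end{equation}
The case $j=1$ applies to $p=f_x$, because
\begin{equation}
p_T-cp_x=(1+\bar g_x)p+\left(N_x-\tfrac12\bar g_xf_x\right).\label{peq}
\end{equation}

Local existence follows by iterating (\ref{feq}) with $c$ and $N$ taken from the previous step. On a time interval of fixed length the iterates obey $\|f\|_\gamma\le C\|f(0)\|_\gamma$ and contract in $|\cdot|_\gamma$. The same estimate gives uniqueness and continuous dependence in $|\cdot|_\gamma$, and (\ref{peq}) shows that $C^1$ data remain $C^1$. By mollification it is enough to prove the global bound for $C^1$ data.

We next study the linearized operator $L=c_0\partial_x+K$, by the compact-perturbation method familiar from self-similar blow-up~\cite{donninger}. Let $X_\gamma$ be the space of continuous complex functions with $\jx^\gamma f\to0$ and norm $|\cdot|_\gamma$. Write
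\[
L=L_0+K_1,\qquad L_0=c_0\partial_x+\tfrac12\bar g_0' .
\]
By (\ref{transport}), $L_0$ generates a strongly continuous semigroup on $X_\gamma$ with $|S_0(T)f|_\gamma\le Ce^{-\gamma T}|f|_\gamma$. Appendix~\ref{estimates} gives
\begin{equation}
|K_1f|_{1-\alpha}+|\partial_xK_1f|_{2-\alpha}\le C|f|_\gamma .\label{K1}
\end{equation}
By the Arzel\`a-Ascoli theorem, $K_1:X_\gamma\to X_{\gamma'}$ is compact for all $\gamma,\gamma'\in(0,1-\alpha)$.

We use the following facts from Sec.~IV.2 of~\cite{en}. A compact perturbation of a generator does not change the essential growth bound $\omega_{\rm ess}$. For $\omega>\omega_{\rm ess}$, the spectrum in ${\rm Re}\,s\ge\omega$ consists of finitely many eigenvalues. The growth bound is the larger of $\omega_{\rm ess}$ and the spectral bound. Thus the semigroup $S(T)$ generated by $L$ has $\omega_{\rm ess}\le-\gamma$ on $X_\gamma$.

An eigenfunction in $X_\gamma$ with ${\rm Re}\,s>-\gamma$ satisfies $f=\int_0^\infty e^{-sT}S_0(T)K_1f\,dT$, and so lies in every $X_{\gamma'}$ with $\gamma'<1-\alpha$. We call such an eigenvalue, for any $\gamma\in(0,1-\alpha)$, a \emph{mode}, and define
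\begin{equation}
\gamma_*=\min\Big\{1-\alpha,\ \inf_{\rm modes}(-{\rm Re}\,s)\Big\}.
\end{equation}
By the finiteness just quoted, $\gamma_*>0$ exactly when no mode has ${\rm Re}\,s\ge0$. Assume this, and take $0<\gamma<\gamma_1<\gamma_2<\gamma_*$. Then $\|S(T)\|\le Ce^{-\gamma_1T}$ on $X_{\gamma_2}$. The formula $S(T)=S_0(T)+\int_0^TS(T-T')K_1S_0(T')\,dT'$ and (\ref{K1}) give
\begin{equation}
|S(T)f|_\gamma\le Ce^{-\gamma T}|f|_\gamma\label{lin}
\end{equation}
for every continuous $f$ with $|f|_\gamma<\infty$.

Now write (\ref{feq}) as $f_T=Lf+R$, with $R=(c-c_0)f_x+N-Kf$. By (\ref{E1}) and (\ref{E2}), $|R|_\gamma\le C\|f\|_\gamma^2$. Put $M(T)=\sup_{T'\le T}e^{\gamma T'}\|f(T')\|_\gamma$. Duhamel's formula and (\ref{lin}) give $e^{\gamma T}|f(T)|_\gamma\le C(\epsilon+M^2)$. The last term of (\ref{peq}) is controlled by $|f|_\gamma$ alone, so (\ref{transport}) gives the same bound for $e^{\gamma T}|f_x|_{1+\gamma}$. Hence
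\[
M\le C(\epsilon+M^2).
\]
During one step of local existence $M$ grows at most by a fixed factor. For small $\epsilon$, induction over the steps yields $M\le2C\epsilon$ for all $T$.

The curvature follows from this bound. In the null frame $(D/r,\uD/r)$, completed by unit angular vectors, the Riemann components are linear combinations of $|A|^2$, $|B|^2$, $A\cdot B$, $w$ and $1-F$, divided by $r^2$. Let $\varpi=x/\jx$. The perturbations of $A$ and $w$ are bounded by $C\epsilon(u+r)^{-\gamma}$ times $\varpi$ and $\varpi^2$, respectively. Integrate the equations for $DB$ and $DF$ from the centre, with the integrating factors $g\asymp\jx^\alpha$ and $xg$. This gives the same two bounds for the perturbations of $B$ and $F$ if $\gamma<\alpha$. We have obtained the following criterion.

\medskip\noindent{\bf Theorem 1.} \emph{Suppose that an admissible solution has no mode with ${\rm Re}\,s\ge0$, and let $0<\gamma<\gamma_*$. For sufficiently small $\epsilon$, data satisfying (1) and (2) have a unique development on all of $u\ge1$, $r\ge0$, and}
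\begin{equation}
|h-h_0|+(u+r)|\partial_r(h-h_0)|\le C\epsilon(u+r)^{-\gamma}.\label{decay}
\end{equation}
\emph{If also $\gamma<\alpha$, the above Riemann components differ from their background values by at most $C\epsilon(u+r)^{-2-\gamma}$.}
\medskip

The rate in (\ref{decay}) is sharp. Take $f(0,x)=\epsilon\jx^{-\gamma}$ in one component. Along the characteristic ending at $(T,x)$ we have $\langle x(T')\rangle\asymp e^{T-T'}\jx$. Integration of (\ref{feq}) then gives $|f|\ge\epsilon e^{-\gamma T}(C^{-1}\jx^{-\gamma}-C\jx^{\alpha-1})$, which matches (\ref{decay}) for all large $r/u$.

\subsection{Absence of growing modes}
\label{modes}

Let the background belong to (M) or (F). A mode gives a solution $\delta\phi=u^s\bar f(x)$ of the linearized equations. By (\ref{scale}), $V''k=-2V'$ is parallel to $k$. Hence the component $\psi$ of $\delta\phi$ along $k$ decouples from the transverse components, and it alone perturbs the metric. In each sector we obtain an equation
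\begin{equation}
r^2\Box_2\Psi=W(x)\Psi,\qquad r^2\Box_2=(\uD+Q-F)D,\label{master}
\end{equation}
where $\Box_2$ is the wave operator of the $(u,r)$ metric and $W$ is real.

For a transverse component $\psi_\perp$ we diagonalize $V''$, which is $t^{-2}$ times a constant non-negative matrix in (F) and zero in (M). Since $r\Box_2r=Q$, the function $\Psi=r\psi_\perp$ obeys (\ref{master}) with a bounded $W\ge Q$.

In the longitudinal sector we regard $F$ as a function of $(r,\varphi)$, which (\ref{Delta}) permits, and set
\begin{equation}
\Psi=\frac{r\hat F}{\Delta},\qquad \hat F=\delta F-F_\varphi\psi .\label{Psi}
\end{equation}
Appendix~\ref{masterapp} shows that $\Psi$ obeys (\ref{master}) and cannot vanish identically for a nontrivial mode. The linearization of (\ref{DF}) gives $\delta F=u^sO(\varpi\jx^{-\gamma})$, while $F_\varphi=O(\varpi)$ by (\ref{Fphi}). Thus in both sectors, for every $\gamma<1-\alpha$,
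\begin{equation}
\Psi=u^\sigma O(x\jx^{-\gamma}),\qquad \sigma=s+1,\qquad {\rm Re}\,\sigma>\alpha .\label{Psibound}
\end{equation}

With $\tau=T+y$, the two-metric is $2gc_0u^2(-d\tau^2+dy^2)$. Putting $\Psi=e^{\sigma\tau}\chi(y)$, we get
\begin{equation}
\chi''=(\sigma^2+\mathcal W)\chi,\qquad \mathcal W=2gc_0W/x^2,\qquad 0<y<\infty .\label{schr}
\end{equation}
In every case $\mathcal W=O(y^{-2})$ at the centre and $\mathcal W\to0$ at infinity. This is immediate when $W$ is bounded, and the one other case is checked below.

By Perron's theorem~\cite{coppel}, a nonzero solution of (\ref{schr}) then satisfies $y^{-1}\ln(|\chi|+|\chi'|)\to\pm{\rm Re}\,\sigma$. Equation~(\ref{Psibound}) bounds $\chi$, and hence also $\chi''$ and $\chi'$, by $C\exp\{[2(1-\gamma)-{\rm Re}\,\sigma]y\}$. Choosing $1-\gamma<{\rm Re}\,\sigma$ excludes the upper sign, so $\chi$ and $\chi'$ decay exponentially. At the centre $\chi=O(y)$, and (\ref{schr}) gives $\chi'=O(|\ln y|)$. We may therefore integrate by parts:
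\[
\int_0^\infty\left(|\chi'|^2+\mathcal W|\chi|^2\right)dy=-\sigma^2\int_0^\infty|\chi|^2dy .
\]
Thus $\sigma^2$ is real, and $\sigma$ is real and positive.

Suppose that $\Psi_1=e^{\sigma_1\tau}\chi_1(y)>0$ satisfies $r^2\Box_2\Psi_1\le W\Psi_1$ and $\chi_1'/\chi_1=O(1+y^{-1})$. Then $\mathcal W\ge\chi_1''/\chi_1-\sigma_1^2$, and a second integration by parts gives
\begin{equation}
(\sigma_1^2-\sigma^2)\int_0^\infty|\chi|^2dy\ \ge\ \int_0^\infty\left|\chi'-\frac{\chi_1'}{\chi_1}\chi\right|^2dy .\label{sturm}
\end{equation}
Hence $\sigma\le|\sigma_1|$, with equality only if $\chi\propto\chi_1$. This is the classical Sturm comparison; see~\cite{bizon} for its use with self-similar wave maps. It remains to find $\Psi_1$.

\emph{Family (M).} In the transverse sector $W=1-F>0$. We take $\Psi_1=1$, and there are no modes.

In the longitudinal sector the equations do not contain $\varphi$ explicitly, so $\hat F=F_\varphi$ is a linearized solution. In the variables of Appendix~\ref{massless} it gives
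\begin{equation}
\Psi_1=r\,\frac{P-A}{P+A},\qquad\sigma_1=1 .
\end{equation}
That appendix proves that $\Psi_1>0$ for every $0<\alpha<1$. It also shows that $\chi_1$ is analytic with a double zero at $y=0$, and that $\chi_1'/\chi_1\to1$ and $\chi_1''/\chi_1\to1$ at infinity. So $\mathcal W=\chi_1''/\chi_1-1$ has the required behaviour. Since $\chi_1$ grows and $\chi$ decays, (\ref{sturm}) gives $\sigma<1$. Every mode is therefore real and negative.

\emph{Family (F).} We read off the longitudinal $W$ from a known solution. Any flat FRW solution with the single field $\varphi$ has $F=1-H(\varphi)^2r^2$, where $H_\varphi=-d\varphi/dt$ and $H_\varphi^2=3H^2-2V$. A variation within this class obeys $d(\delta H)/dt=-3H\delta H$, and so yields $\Psi\propto r^2t^{-3\alpha}$. In terms of the comoving radius $\varrho=r/t^\alpha$,
\[
\Box_2=t^{-2\alpha}\partial_\varrho^2-t^{-\alpha}\partial_t\,t^\alpha\partial_t,\qquad\text{so that}\qquad W=2-\alpha r^2/t^2 .
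\]
In the transverse sector $W\ge Q=\alpha(1-2\alpha)r^2/t^2\ge-\alpha r^2/t^2$. Since $\Box_2t^{-\alpha}=-\alpha t^{-2-\alpha}$, the function $\Psi_1=t^{-\alpha}$ serves in both sectors. It gives $\sigma\le\alpha$, which contradicts (\ref{Psibound}). There are no modes at all.

\medskip\noindent{\bf Theorem 2.} \emph{Every solution in (M) and (F), with any number of fields, is nonlinearly asymptotically stable in the sense of Theorem 1. One has $\gamma_*>0$ in (M) and $\gamma_*=1-\alpha$ in (F).}

\subsection{Kink instability and its outcome}
\label{kink}

We turn to the perturbations of~\cite{mh}, whose front lies on $\mathcal H$ itself. Fix an ingoing ray $v=v_0$ of an admissible background, with $v_0$ larger than the value of $v$ at the vertex of the cone $u=1$. Replace $u$ by the null coordinate $U$ for which $g=1$ on this ray and $U=0$ on $\mathcal H$. In the background $dU=g\,du$ on the ray, so $U$ is asymptotic to a constant times $u^{1-\alpha}$. Let $U_1$ correspond to $u=1$. In the perturbed spacetime we again label ingoing rays by their radius $v$ on $\mathcal H$, and we impose the following conditions:\\
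(i) On $\mathcal H$ the fields and the mass are unperturbed.\\
(ii) On $v=v_0$, $B$ is an arbitrary continuous function $B_C(U)$ which takes the background value at $U=0$.\\
(iii) The end of this ray is joined to the centre by the cone $U=U_1$. On it $h$ is Lipschitz, and $\phi$, $h$ and $F$ are continuous at the junction.

In the coordinates $(U,v)$ put $\ell=\partial_vr$, so that $\partial_U=-(g/2r)\uD$ and $\partial_v=(\ell/r)D$. The equations along ingoing rays are
\begin{equation}
\partial_Ur=-\frac{gF}{2},\quad \partial_U\ell=-\frac{gQ\ell}{2r},\quad
\partial_U\phi=-\frac{gB}{2r},\quad \partial_UA=\frac{g}{2r}(B+QA-r^2V').\label{Ueq}
\end{equation}
Define
\[
I=(r/v-1,\ \ell-1,\ \phi-k\ln v-\phi_*,\ A-k),\qquad J=(gv^{-\alpha},F,B).
\]
Let $\mathcal E$ be the space of $C^1$ functions on $[v_0,\infty)$ with norm $\sup v^{1-\alpha}(|I|+|v\partial_vI|)$. We work in the open set where $r/v$ and $\ell$ have positive lower bounds.

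Given $I$, the equations for $D\ln g$, $DF$ and $DB$ are linear ordinary differential equations in $v$. We solve them with the initial values $g=1$, $F=F_C$ and $B=B_C$. The integral $\int(|A|^2\ell v/r-\alpha)\,dv/v$ converges, and the homogeneous solutions for $F$ and $B$ decay as $v^{-1-\alpha}$ and $v^{-\alpha}$. Hence $J$ and $v\partial_vJ$ are bounded, and are locally Lipschitz in $(I,F_C,B_C)$ in the supremum norm.

By (\ref{scale}), Eq.~(\ref{Ueq}) has the form $\partial_UI=v^{\alpha-1}\mathcal F(I,J)$ with $\mathcal F$ smooth. We add Eq.~(\ref{uDF}) on $v=v_0$, namely $dF_C/dU=(|B_C|^2-F_CQ)/2r$. The result is an ordinary differential equation for $(I,F_C)$ in the Banach space $\mathcal E\times\mathbb R$. Its vector field is locally Lipschitz, and $I=0$ initially. Direct differentiation shows that the relations $\ell=\partial_vr$ and $A=D\phi$ are preserved, and (\ref{uDF}) propagates outwards from $v_0$. So its solutions solve the field equations. By (\ref{adm}), the background is such a solution on $[0,U_1]$, with $\|I\|_{\mathcal E}=O(u^{1-\alpha})$. We draw three conclusions.

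First, for any $B_C$ the solution exists for all $v\ge v_0$ on an interval $0\le U\le U_0$, whose length is controlled by $\sup|B_C|$. There $I=O(v^{\alpha-1})$. The equations for $DF$ and $DB$ then show that $A$, $B$, $F$ and $w$ approach their self-similar values on $\mathcal H$ as $v^{-\gamma}$, for every $\gamma<\min(\alpha,1-\alpha)$.

Second, consider a front of order $\nu>1$ and amplitude $a\in\mathbb R^n$:
\begin{equation}
B_C-B_{C0}=-2v_0\nu a\,U^{\nu-1}+o(U^{\nu-1}).\label{front}
\end{equation}
By Gronwall's inequality the perturbations of $I$ and $F_C$, and hence of $g$ and $F$, are $O(U^\nu)$. Since $D(gB)=g(r^2V'-FA)$, the perturbation of $gB$ at fixed $v$ equals (\ref{front}) up to $O(U^\nu)$. Integrating the equation for $\partial_U\phi$, we find
\begin{equation}
\phi-\phi_0=\frac{v_0}{v}\,aU^\nu+o(U^\nu)=v_0a\,v^{\nu(1-\alpha)-1}Z^\nu+o(Z^\nu),\qquad Z=\frac{U}{v^{1-\alpha}}.\label{law}
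\end{equation}
To leading order at $\mathcal H$, $Z$ is a constant multiple of the similarity variable $x^{\alpha-1}$. In the FRW case it is likewise proportional to the coordinate $Z$ of~\cite{mh}, and $v\propto t$ on $\mathcal H$. For $\nu=2$ we recover the factor $t^{1-2\alpha}$.

Third, suppose that $\sup|B_C-B_{C0}|\le\epsilon$ is small. By continuous dependence the solution reaches $U_1$, where $I$ is within $C\epsilon$ of the background in $\mathcal E$. At equal $v$ we have $r-r_0=O(\epsilon v^\alpha)$, and $\partial_r^jh_0=O(r^{-j})$ for $j=1,2$. Comparing at equal $r$ therefore gives
\[
|h-h_0|+r|\partial_r(h-h_0)|\le C\epsilon r^{\alpha-1}
\]
on the outer part of the cone $U=U_1$. If the inner data in (iii) are $\epsilon$-close to the background in the Lipschitz norm, conditions (1) and (2) hold on the whole cone.

Such inner data exist for every such $B_C$. The matching of $\phi$ and $h$ is a pair of linear conditions. A variation $\delta\phi$ supported strictly inside the inner segment changes the mass at the junction by $-2g^{-1}\int r\,\partial_uh_0\cdot\delta\phi\,dr$, as follows from (\ref{DF}) and (\ref{heq}). Since $\partial_uh_0=k\ne0$ at the centre, the implicit function theorem matches the mass too, with data of size $O(\epsilon)$. Note also that a bound on $\sup|B_C-B_{C0}|$ does not restrict $a$.

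\medskip\noindent{\bf Theorem 3.} \emph{Consider a perturbation of an admissible solution which satisfies (i) and (ii).}

\emph{(a) Whatever its size, the solution exists on a strip $0\le U\le U_0$, $v\ge v_0$, and the Riemann components multiplied by $r^2$ converge there to their values on $\mathcal H$ as $v\to\infty$.}

\emph{(b) A front of order $\nu>1$ obeys (\ref{law}) at full order. Its amplitude in similarity coordinates grows exactly when $\nu(1-\alpha)>1$.}

\emph{(c) Suppose that the background belongs to (M) or (F), that (iii) holds, and that $\sup|B_C-B_{C0}|$ and the Lipschitz norm of $h-h_0$ on the inner segment are sufficiently small. Then, for any amplitude $a$, the strip extends to $U_1$ with the convergence stated in (a). Beyond it the solution is global and converges to the background as in Theorem 1.}

\section{Discussions}

We have replaced the kink criterion by a nonlinear stability criterion, and verified the latter for two families of solutions. Table~\ref{table} compares the two criteria. We first relate our results to earlier work and then turn to their cosmological meaning.

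The growth law of~\cite{hm,mh} is confirmed, but it does not signal a departure from the background. By (\ref{law}), the perturbation is an outgoing wave whose amplitude falls as $1/v$, as in geometrical optics. Its width in $Z$ shrinks as $v^{\alpha-1}$, so each derivative with respect to $Z$ costs a factor $v^{1-\alpha}$. The curvature contains only first derivatives of $\phi$, and it converges. The threshold $\alpha=1/2$ reflects the choice $\nu=2$, since every admissible solution amplifies fronts of sufficiently high order.

The neutral order $\nu=1/(1-\alpha)$ is the threshold regularity found for the collapsing solutions in~\cite{singh,zheng,sz}. The collapse problem has a different condition at the horizon, and our result does not imply its stability. For the expanding problem, the positivity of $\Psi_1$ removes any need for $\alpha$ to be small. In the FRW case $\Psi$ is essentially a rescaled radial derivative of Bardeen's potential~\cite{bardeen}, and (\ref{master}) extends that description to inhomogeneous backgrounds.

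In~\cite{mh}, kink instability was taken to disfavour an era dominated by a massless field, or by an exponential potential with $4<\lambda^2<6$. Theorem 3 shows that spherical kinks give no such argument. Small perturbations form neither shocks nor lasting structure in these universes. Theorem 2 also establishes the similarity hypothesis near every massless solution with $0<\alpha<1$, even for perturbations whose mass diverges as $r^{1-\gamma}$.

The results have limits. They assume spherical symmetry and, apart from Theorem 3(a) and (b), small perturbations. They do not apply to fluids whose sound speed is below that of light. We have not computed $\gamma_*$ for the inhomogeneous massless solutions. For inhomogeneous solutions with potentials, Theorem 1 applies to any admissible background, but its condition on the modes remains to be checked.

\appendix

\section{Massless self-similar solutions}
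\label{massless}

The stationary equation is $\eta'=(k-G)/c$, and we normalize $\eta(0)=0$. For bounded $\eta'$ we have $G=O(x^2)$ and $c=\frac12+O(x)$. On $|x|\le x_1$ both depend on $\eta'$ with Lipschitz constant $O(x_1)$. Iteration therefore gives a unique local solution. It is parallel to $k$, and it is analytic because the iteration also converges in a complex disc.

From now on $A$ and $B$ are scalars and $k=\sqrt\alpha$. Define
\[
P=-B/F,\qquad E=1/F-1 .
\]
Near the centre $A=kx+O(x^2)$ and $E=\alpha x^2/3+O(x^3)$. Since $\varphi_u=(k-A)/u$,
\begin{equation}
\Delta=F(A+P)=2x(k-A)/g .\label{DeltaM}
\end{equation}
While $A<k$ we may use the coordinates $(\rho,\varphi)$ of Appendix~\ref{masterapp}. Functions of $x$ are annihilated by $\partial_\rho+k\partial_\varphi$. Applied to $F$, this turns (\ref{Fphi}) into
\begin{equation}
E=AP-k(P-A)=\alpha-(k-A)(k+P).\label{Erel}
\end{equation}
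On such functions $D=-(k-A)\partial_\varphi$ and $\uD=-F(k+P)\partial_\varphi$. Equations~(\ref{DF}) and (\ref{DB}) become
\begin{equation}
DA=\frac{k-A}{k+P}(P-EA),\qquad DP=A-EP,\qquad DE=(1+E)(P-A)(k-A).\label{ode}
\end{equation}

We claim that $0<A<k$ and $P>A$ for all $x>0$. This holds for small $x$, because $DE>0$ there. As long as it holds, $E$ increases and $0<E<\alpha<1$. Also $P$ is bounded, since $DP\le k-EP$. Now $A$ cannot reach $k$, because $D(k-A)=O(k-A)$. It cannot reach $0$, because $AP\ge E$ by (\ref{Erel}). Finally, at a point where $P=A$ we would have
\[
D(P-A)=\frac{2A^2(1-E)}{k+A}>0,
\]
so $P-A$ cannot decrease to zero. The claim follows, the solution exists for all $x$, and $c_0>0$ because $\bar g>0$.

Since $A<k$, we have $g\le Cx^\alpha$ for $x\ge1$. Then (\ref{DeltaM}) gives $k-A=O(x^{\alpha-1})$, and differentiation of (\ref{ode}) gives (\ref{adm}). Moreover $E\to\alpha$, $P\to1/k$ and $\Delta\to1/k$, which together with (\ref{DeltaM}) proves (\ref{Delta}).

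The comparison function of Sec.~\ref{modes} is $\chi_1=xe^{-y}(P-A)/(P+A)>0$. By (\ref{ode}), $P-A=2kx^2/3+O(x^3)$, so $\chi_1$ has a double zero at the centre. By (\ref{DeltaM}),
\[
\frac{d}{dy}=\frac{2c_0}{x}D=\frac{2(k+P)}{A+P}D .
\]
Thus $\chi_1'/\chi_1$ is a rational function of $(A,P)$. It is regular at the equilibrium $(k,1/k)$, because $k<1$, and equals $1$ there. Its derivative along the solution tends to zero, so $\chi_1''/\chi_1\to1$ as well.

\section{Gauge-invariant master equation}
\label{masterapp}

Consider a single field with any potential and with $\Delta=FA-B=2r\varphi_u/g\ne0$. In the coordinates $\rho=\ln r$ and $\varphi$,
\[
D=\partial_\rho+A\partial_\varphi,\qquad \uD=F\partial_\rho+B\partial_\varphi,\qquad FD-\uD=\Delta\,\partial_\varphi,
\]
and $w$ is a fixed function. The equations for $DF$ and $\uD F$ are equivalent to
\begin{equation}
F_\varphi=-(FA+B),\qquad F_\rho=Q+AB .\label{Fphi}
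\end{equation}
Substituting $F\,DA=\uD A+\Delta A_\varphi$, (\ref{DF}) and (\ref{DB}) into $D\Delta=A\,DF+F\,DA-DB$, we find
\begin{equation}
D\ln\Delta=1+A_\varphi-A^2 .\label{DDelta}
\end{equation}

Let $\hat F$, $\hat A$ and $\hat B$ be the perturbations at fixed $(r,\varphi)$, as in (\ref{Psi}). They are gauge invariant. Linearizing (\ref{Fphi}) and the equation for $\uD A$ gives
\begin{gather}
(D+1+A^2)\hat F=-\Delta\hat A,\qquad (\uD+F+AB)\hat F=\Delta\hat B,\label{l12}\\
(\uD+Q)\hat A+(1+A_\varphi)\hat B=(A-A_\rho)\hat F .\label{l3}
\end{gather}
Put $\Psi=r\hat F/\Delta$, $Y_1=1+A_\varphi$ and $Y_2=AB+\uD\ln\Delta$. By (\ref{DDelta}), Eq.~(\ref{l12}) reads
\[
r\hat A=-(D+Y_1)\Psi,\qquad r\hat B=(\uD+Y_2)\Psi .
\]
We insert these into $r$ times (\ref{l3}). The two terms $Y_1\uD\Psi$ cancel, and we are left with
\begin{equation}
(\uD+Q-F)D\Psi=W\Psi,\qquad W=Y_1Y_2-(\uD+Q-F)Y_1-(A-A_\rho)\Delta .
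\end{equation}
This is (\ref{master}). On a self-similar background $W$ depends only on $x$.

Suppose that $\Psi=0$ for a mode. Then $\hat F=\hat A=\hat B=0$, so $D\psi=A_\varphi\psi$. The function $\varphi_u$ solves the same equation, whence $\psi=\xi(u)\varphi_u$ with $\xi\propto u^{s+1}$. It follows that $\delta\Delta=\xi\Delta_u$, and $\Delta=2r\varphi_u/g$ gives $\delta g=\xi'g+\xi g_u$. At the centre $g=1$ and $\delta g=0$, so $\xi'=0$. Since $s\ne-1$, we conclude that $\psi=0$.

\section{Estimates of the nonlinear terms}
\label{estimates}

Let $\|f\|_\gamma\le1$ and $\varpi=x/\jx$. As $0<\gamma<1$,
\[
|\bar f|\le C\jx^{-\gamma}|f|_\gamma,\qquad |f-\bar f|\le C\varpi\jx^{-\gamma}\|f\|_\gamma .
\]
With (\ref{scale}) and (\ref{adm}), this gives $|A|\le C\varpi$ and $g\asymp\jx^\alpha$. It also bounds $V$ and each of its derivatives at $\bar\eta$ by $C\jx^{-2}$. The identities
\begin{align*}
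x\bar g_x&=g(1-2w)-\bar g,\\
x\bar g_{xx}&=\frac gx\left[|A|^2(1-2w)-4w-2x^2V'\cdot A\right]-2\bar g_x
\end{align*}
then yield $|\bar g_x|\le C\varpi\jx^{\alpha-1}$ and $|\bar g_{xx}|\le C\jx^{\alpha-2}$.

Let $\delta$ denote the variation at $f$ in a direction $f_1$ with $|f_1|_\gamma=1$. From $\delta\ln g=2\int_0^xA\cdot\delta A\,dx/x$ and the same identities,
\begin{equation}
|\delta\bar\eta|+|\delta A|\le C\jx^{-\gamma},\quad |\delta\ln g|\le C\varpi,\quad
|\delta\bar g|\le C\varpi\jx^\alpha,\quad |\delta\bar g_x|+x|\delta\bar g_{xx}|\le C\jx^{\alpha-1}.\label{var}
\end{equation}
It follows term by term that $|\delta N|\le C\jx^{\alpha-1}$. Next, $N_x-\frac12\bar g_xf_x=\Theta[f]-\Theta[0]$, where
\[
2\Theta=\bar g\eta_0''+2\bar g_x\eta_0'+\bar g_{xx}A-\bar g_xA/x-g(1+|A|^2)V'-gV''A .
\]
Each term has a variation bounded by $C\jx^{\alpha-2}$. At the centre, the factor $1/x$ in $\delta\bar g_{xx}$ is absorbed by $A$, and that in $\delta A/x$ by $\bar g_x$.

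These bounds are uniform in $f$, so the mean value theorem gives (\ref{E1}) and the Lipschitz property. At $f=0$ we have $K_1f_1=\delta N-\frac12\bar g_0'f_1$ and $\partial_xK_1f_1=\delta\Theta-\frac12\bar g_0''f_1$, which gives (\ref{K1}).

Finally, $\delta^2\ln g=2\int_0^x|\delta A|^2dx/x\le C\varpi\|f_1\|_\gamma^2$, while $A$ and $\bar\eta$ are affine in $f$. Hence $\delta^2\bar g$ and $\delta^2\bar g_x$ obey the bounds in (\ref{var}) with the factor $\|f_1\|_\gamma^2$. Therefore $|\delta^2N|\le C\jx^{\alpha-1}\|f_1\|_\gamma^2$, and Taylor's formula gives (\ref{E2}).

\begin{table}[htbp]
\caption{\label{table}Behaviour of the kink mode ($\nu=2$) and nonlinear stability under spherical perturbations. The decay rate $(u+r)^{-\gamma}$ holds for $0<\gamma<\gamma_*$.}
\begin{tabular}{|l|c|c|c|c|}
\hline
Background & Parameter & Kink mode & Nonlinear evolution & $\gamma_*$\\
\hline
Massless self-similar & $0<\alpha<1/2$ & Grows & Stable & $>0$\\
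 & $1/2\le\alpha<1$ & Bounded & Stable & $>0$\\
\hline
FRW, massless & $\alpha=1/3$ & Grows & Stable & $2/3$\\
\hline
FRW, exponential & $1/3<\alpha<1/2$ & Grows & Stable & $1-\alpha$\\
 & $1/2\le\alpha<1$ & Bounded & Stable & $1-\alpha$\\
\hline
\end{tabular}
\end{table}

\end{document}
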